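\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\est}{\mathsf{est}}
\newcommand{\Comp}{(\mathsf{Comp}_f)}

\title{A Direct Proof of the Symbol Elimination Theorem\\ for Theory Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symbol elimination method of Sofronie-Stokkermans computes a constraint on
the parameters of a theory extension under which a given ground formula is
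unsatisfiable. We give a short, self-contained proof that this constraint is
sound, and that it is the weakest one if finite partial models can be completed.
The proof works inside a single model and does not use the theory of local
extensions. It treats single extensions and chains together, and compares the
constraint with arbitrary sentences instead of only universal ones. We also make
explicit an assumption on the parameters which the original proof uses, and show
that the statement is false without it.
\end{abstract}

\section{Introduction}

Safety proofs for programs and hybrid systems often end in the question whether
a set $G$ of ground clauses is unsatisfiable w.r.t.\ $\T_0\cup\K$. Here $\T_0$ is
a familiar theory, such as real arithmetic, and the clauses $\K$ describe
additional function symbols. If the system is only partly specified, the answer
depends on some of these symbols, the \emph{parameters}. One then looks for a
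condition on the parameters which rules out $G$ and demands as little as possible.

Sofronie-Stokkermans \cite{S18} computes such a condition $\Gamma_T$ by
instantiating $\K$ with a finite set $T$ of terms, replacing the extension terms
by constants, and eliminating quantifiers. The central result of that paper,
which we call the \emph{symbol elimination theorem}, has two parts.
\emph{Soundness} says that $\Gamma_T$ rules out $G$
\cite[Theorems 5.1 and 5.7]{S18}. \emph{Optimality} says that every set $\Gamma$
of clauses on the parameters which rules out $G$ entails $\Gamma_T$, provided
that $\T_0$ has quantifier elimination, $\K$ is flat and linear, and a
completability condition $\Comp$ holds \cite[Theorems 5.4 and 5.5]{S18}.

Optimality is the substantial part. Its proof in \cite{S18} moves $\Gamma$ into
the base theory. It then needs a transfer theorem to see that $\Comp$ survives
this move, the theorem that embeddability of partial models implies locality
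\cite{S05,IJS08,IS10}, and the completeness of hierarchical reasoning in local
extensions (Theorems 4.10, 4.6 and 4.13 in \cite{S18}). The argument is repeated
for chains of extensions. Later work applies the theorem and extends it to axioms
on the parameters \cite{PS19} and to term closure operators \cite{PMS21,PMS23}.
The method is adapted to uniform interpolation in \cite{S25}. In
\cite[Section 6]{S26} it is used for second-order quantifier elimination when all
extension symbols are uninterpreted, which is closest to the point of view taken
here.

Our proof leaves the base theory alone. In a model which violates $\Gamma_T$, the
witnesses for the eliminated quantifiers form a finite table of function values.
Completing this table makes $\K\cup G$ true, and $\Gamma$ keeps its truth value
because its symbols have not been touched. The two ingredients are known. Reading
purified formulae as tables goes back to Ackermann \cite{Ack54} and is used for
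theory extensions in \cite{S05}. The use of linearity to turn a valuation into a
substitution is from \cite{S05}; see also \cite[Lemma 6.10]{S18}. Our
contribution is to apply both at once in the given model, so that the three
theorems above are no longer needed.

One point in the statement requires care. The proof of optimality in \cite{S18}
treats the parameters in $\Gamma$ as base symbols and takes all instances of $\K$
to be ground. We prove the theorem in full under this convention. The printed
hypotheses also allow a variable of $\K$ to occur below parameters only. Read in
this way, the optimality statement is false, and a weakest universal constraint
need not exist. In that case we prove optimality among the constraints which do
not mention the parameters concerned.

\medskip\noindent
Our results are the following:
\begin{itemize}
\item We prove soundness and optimality from the definitions, with one lemma, for
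  chains of any length. The competing constraint need not be universal.
\item We give a counterexample to the unrestricted optimality statement.
\item We prove soundness for model completions without the embeddability
  assumption of \cite[Theorem 5.7]{S18}.
\end{itemize}

\noindent\emph{Structure of the paper.} Sections \ref{sec:prelim} and
\ref{sec:ext} fix the terminology. Section \ref{sec:elim} recalls the method and
proves the theorem. Section \ref{sec:int} draws a consequence for interpolation,
and Section \ref{sec:concl} compares our statements with those of \cite{S18}.

\section{Preliminaries}\label{sec:prelim}

We work in first-order logic with equality $\approx$. A theory is a set of
sentences. Clauses are universally closed, a finite set of clauses is identified
with its conjunction, and constants are function symbols of arity $0$. The value
of a ground term $t$ in a structure $\M$ is written $t^\M$.

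A theory has \emph{quantifier elimination} if, modulo this theory, each formula is
equivalent to a quantifier-free formula without new free variables. Of a
\emph{model completion} $\T_0^*$ of $\T_0$ we use only one of the defining
properties: each model of $\T_0$ embeds into a model of $\T_0^*$.

\section{Theory Extensions}\label{sec:ext}

Let $\T_0$ be a theory with signature $\Pi_0$. An \emph{extension}
$\T_0\subseteq\T_0\cup\K$ is given by a finite set $\Sigma$ of new function
symbols and a finite set $\K$ of $(\Pi_0\cup\Sigma)$-clauses. As in
\cite[Section 5]{S18}, each variable of a clause in $\K$ must occur in that clause
below a symbol of $\Sigma$. Throughout, $G$ is a finite set of ground clauses over
$\Pi_0\cup\Sigma$ and additional constants.

\subsection{Instances and Partial Structures}

A \emph{$\Sigma$-term} is a term whose root is in $\Sigma$. We write $\est(\K,G)$
for the set of ground $\Sigma$-terms occurring in $\K$ or $G$. For a finite set
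$T$ of ground terms, $\K[T]$ consists of those instances of clauses in $\K$ all of
whose $\Sigma$-terms lie in $T$. It is a finite set of ground clauses.

\begin{defi}
$\K$ is \emph{flat and linear} if, in each non-ground clause of $\K$, every
$\Sigma$-term has the form $f(x_1,\dots,x_k)$ with distinct variables
$x_1,\dots,x_k$ ($k\ge0$), and different $\Sigma$-terms share no variable.
\end{defi}

The definition in \cite{S18} also restricts the ground clauses of $\K$; we do not
need this.

A \emph{finite partial structure} interprets $\Pi_0$ and all constants as usual,
and each symbol of $\Sigma$ of positive arity by a partial function with finite
domain. A clause is \emph{true} under a valuation if all its terms are defined and
one of its literals holds. The structure is a \emph{weak model} of $\K$ if each
clause of $\K$ is true under every valuation for which all its terms are defined.

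\begin{defi}
The extension satisfies $\Comp$ if the following holds for every finite partial
structure $\A$ which satisfies $\T_0$, is a weak model of $\K$, and in which all
ground terms of $\K$ are defined: the partial functions of $\A$ can be extended to
total functions on the same universe so that $\K$ holds.
\end{defi}

Every extension with $\K=\emptyset$ satisfies $\Comp$.

\subsection{Hierarchical Reduction}

Let $T\supseteq\est(\K,G)$ be finite and put $F=\K[T]\cup G$. Then $F$ contains the
ground clauses of $\K$, and all $\Sigma$-terms of $F$ lie in $T$.

We \emph{purify} $F$ by repeating the following step. Take an innermost subterm
$f(s_1,\dots,s_k)$ with $f\in\Sigma$ and $k\ge1$. If $s_j$ is a constant, let
$c_j=s_j$; otherwise let $c_j$ be a fresh constant and add the clause
$c_j\approx s_j$. Replace the subterm everywhere by a fresh constant $c$, and
record the \emph{definition} $c\approx f(c_1,\dots,c_k)$ in a separate set $\Def$.
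Let $F_0$ be the final set of clauses, and let
\[
\Con_0=\Big\{\bigwedge_{j=1}^k c_j\approx c'_j\to c\approx c' \;\Big|\;
c\approx f(c_1,\dots,c_k),\ c'\approx f(c'_1,\dots,c'_k)\in\Def\Big\}.
\]
The \emph{reduction} of $G$ is $G'=F_0\cup\Con_0$.

Each fresh constant names a term of $F$. Each definition
$c\approx f(c_1,\dots,c_k)$ stems from a term $f(t_1,\dots,t_k)$ of $F$, where
$c_j$ is $t_j$ or a name for $t_j$. Since a step only replaces terms by their
names, induction on the steps gives:
\begin{description}
\item[(P1)] A model of $F$ becomes a model of $G'\cup\Def$ when each fresh
  constant is given the value of the term it names.
\item[(P2)] In a total or partial structure in which $F_0\cup\Def$ is true, each
  fresh constant has the value of the term it names, and $F$ is true.
\end{description}

\subsection{Chains of Extensions}

A \emph{chain} is a sequence of extensions
$\T_{i-1}\subseteq\T_i=\T_{i-1}\cup\K_i$, $1\le i\le n$. The new symbols
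$\Sigma_i$ of the $i$-th extension have \emph{level} $i$. For this extension all
the notions above refer to $\Sigma_i$, and symbols of lower level count as base
symbols. We put $\K=\bigcup_i\K_i$ and $\Sigma=\bigcup_i\Sigma_i$.

The reduction proceeds from the top. Let $G^n=G$. For $i=n,\dots,1$ choose a
finite set $T_i\supseteq\est(\K_i,G^i)$, and let $G^{i-1}$ be the reduction of
$G^i$ for the $i$-th extension, with definitions $\Def^i$. Then $G^0$ contains
only symbols of $\Pi_0$ and constants. We write $T$ for $(T_1,\dots,T_n)$. A
single extension is a chain with $n=1$.

\section{Symbol Elimination in Theory Extensions}\label{sec:elim}

Fix a chain and a set $\Sigma_P\subseteq\Sigma$ of parameters. A subscript $P$ on
a set of definitions selects those whose function symbol is a parameter. The
method of \cite{S18} is as follows.

\begin{description}
\item[Step 1] Compute $G^0$ and $\Def=\Def^1\cup\dots\cup\Def^n$.
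\item[Step 2] Divide the constants of $G^0\cup\Def$ outside $\Pi_0\cup\Sigma_P$
  into three groups: the constants $\bar d$ defined in $\Def_P$, the other
  constants $\bar y$ occurring in $\Def_P$, and the remaining constants $\bar x$.
  We use them also as variables.
\item[Step 3] Eliminate the quantifiers from $\exists\bar x\,G^0$, treating the
  constant parameters as free variables. Call the result
  $\Gamma_1(\bar d,\bar y)$.
\item[Step 4] Remove $\bar d$ from $\Gamma_1$ by substituting the definitions in
  $\Def_P$, from the newest to the oldest. Call the result $\Gamma_2(\bar y)$.
\item[Step 5] Return the universal $(\Pi_0\cup\Sigma_P)$-sentence
  $\Gamma_T=\forall\bar y\,\neg\Gamma_2(\bar y)$.
\end{description}

Every defined constant is newer than the arguments in its definition. Hence:
\begin{description}
\item[(P3)] Given a $(\Pi_0\cup\Sigma_P)$-structure and values for $\bar y$,
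  exactly one choice of values for $\bar d$ satisfies $\Def_P$. For this choice
  $\Gamma_1(\bar d,\bar y)$ and $\Gamma_2(\bar y)$ have the same truth value.
\end{description}

\subsection{Case 1: Quantifier Elimination in $\T_0$}

In this subsection $\T_0$ has quantifier elimination, and Step 3 is carried out
modulo $\T_0$.

\begin{thm}[Soundness]\label{thm:sound}
$\Gamma_T$ is false in every model of $\T_0\cup\K\cup G$. Thus
$\T_0\cup\{\Gamma_T\}\cup\K\cup G$ is unsatisfiable.
\end{thm}

\begin{proof}
By (P1), applied for $i=n,\dots,1$, such a model expands to a model of
$G^0\cup\Def$. Since
\begin{equation}\label{eq:imp}
\T_0\cup G^0\models\Gamma_1,
\end{equation}
the expansion satisfies $\Gamma_1$. By (P3) it satisfies $\Gamma_2(\bar y)$, so
$\Gamma_T$ is false.
\end{proof}

For optimality we have to say which parameters the construction may change.

\begin{defi}
A parameter of level $i$ is \emph{tied} if it has positive arity and occurs in a
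non-ground clause of $\K_i$. All other parameters are \emph{untied}.
\end{defi}

An untied parameter may occur in any way in the axioms of higher levels.

The following lemma concerns one extension, over an arbitrary base theory. We use
the notation $F$, $F_0$, $G'$ and $\Def$ of Section \ref{sec:ext}.

\begin{lem}\label{lem:table}
Let $\T_0\subseteq\T_0\cup\K$ satisfy $\Comp$, with $\K$ flat and linear. Every
model $\M$ of $\T_0\cup G'\cup\Def_P$ can be turned into a model of $\K\cup G$ by
redefining only symbols of $\Sigma$ of positive arity, none of which is an untied
parameter.
\end{lem}

\begin{proof}
Read $\Def$ as a table. Keep the base symbols and the constants as in $\M$, put
\[
f_\A(c_1^\M,\dots,c_k^\M)=c^\M
\qquad\text{for each } c\approx f(c_1,\dots,c_k)\text{ in }\Def,
\]
and leave all other values undefined. Since $\M\models\Con_0$, this defines a
finite partial structure $\A$. In $\A$ the set $F_0\cup\Def$ is true, and by (P2)
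so is $F$. In particular the ground clauses of $\K$ are true. All ground terms of
$\K$ are defined, because those in non-ground clauses consist of base symbols and
constants.

Let $D\in\K$ be non-ground, and let $\beta$ be a valuation under which all terms
of $D$ are defined. Each $\Sigma$-term $f(x_1,\dots,x_k)$ of $D$ with $k\ge1$ gets
its value from the table. So by (P2) there is a term $f(t_1,\dots,t_k)$ of $F$
with $t_j^\A=\beta(x_j)$ for all $j$. Choose one and put $\sigma(x_j)=t_j$. By
linearity, each variable of $D$ is assigned exactly one term. Every $\Sigma$-term
of $D\sigma$ occurs in $F$ or is a constant of $D$, and hence lies in $T$. Thus
$D\sigma\in\K[T]\subseteq F$ is true in $\A$, which means that $D$ is true under
$\beta$. Therefore $\A$ is a weak model of $\K$, and $\Comp$ extends it to a total
model $\B$ of $\K$.

Obtain $\N$ from $\M$ by interpreting as in $\B$ all symbols of $\Sigma$ of
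positive arity other than the untied parameters. The non-ground clauses of $\K$
hold in $\N$, because $\N$ and $\B$ agree on their symbols. The set $F_0$ and the
definitions for untied parameters hold as in $\M$, and the other definitions hold
as in $\B$. By (P2), $\N$ satisfies $F$, which contains $G$ and the ground clauses
of $\K$.
\end{proof}

\begin{thm}[Optimality]\label{thm:opt}
Assume that every extension in the chain satisfies $\Comp$ and that every $\K_i$
is flat and linear.
\begin{enumerate}
\item[(1)] Let $\M$ be a $(\Pi_0\cup\Sigma_P)$-structure which satisfies $\T_0$
  but not $\Gamma_T$. Then $\M$ can be turned into a model of $\T_0\cup\K\cup G$
  by interpreting the remaining symbols and redefining only tied parameters.
\item[(2)] Let $\Gamma$ be any set of $(\Pi_0\cup\Sigma_P)$-sentences in which no
  tied parameter occurs. If $\T_0\cup\Gamma\cup\K\cup G$ is unsatisfiable, then
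  $\T_0\cup\Gamma\models\Gamma_T$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose values for $\bar y$ which satisfy $\Gamma_2$. By (P3) there are values
for $\bar d$ which satisfy $\Def_P$ and $\Gamma_1$. By Step 3 there are then
values for $\bar x$ which satisfy $G^0$. Interpret all other symbols arbitrarily.
We now have, for $i=1$, a model of
\[
\T_{i-1}\cup G^{i-1}\cup\Def^i_P\cup\dots\cup\Def^n_P .
\]
In such a model Lemma \ref{lem:table}, applied to the $i$-th extension, makes
$\K_i\cup G^i$ true. It changes only symbols of level $i$ and positive arity, and
these occur neither in $\T_{i-1}$ nor in $\Def^j_P$ for $j>i$. So we can pass from
$i$ to $i+1$. After $n$ steps we have a model of $\T_n\cup G$, and no untied
parameter has been changed.

(2) If a model of $\T_0\cup\Gamma$ violated $\Gamma_T$, then (1) would turn it
into a model of $\T_0\cup\K\cup G$ without changing its universe or any symbol of
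$\Gamma$. This contradicts unsatisfiability.
\end{proof}

This completes the proof of the symbol elimination theorem in Case 1. The
convention used in the proofs of \cite[Theorems 5.4 and 5.5]{S18}, where the
parameters are base symbols for the axioms, amounts to placing the parameters at a
first level with $\K_1=\emptyset$. Then no parameter is tied. The same is true if
all parameters are constants. In these cases there is no restriction on $\Gamma$:

\begin{cor}\label{cor:weakest}
Under the assumptions of Theorem \ref{thm:opt}, suppose that no parameter is tied.
Then $\Gamma_T$ is, modulo $\T_0$, the weakest constraint on the parameters which
makes $\T_0\cup\K\cup G$ unsatisfiable. Moreover, a $(\Pi_0\cup\Sigma_P)$-structure
satisfying $\T_0$ violates $\Gamma_T$ if and only if it expands to a model of
$\K\cup G$.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:sound} and \ref{thm:opt}.
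\end{proof}

Monotonicity in $T$ \cite[Theorem 5.3]{S18} is a special case.

\begin{cor}\label{cor:mon}
For any single extension, $T\subseteq T'$ implies
$\T_0\cup\{\Gamma_T\}\models\Gamma_{T'}$.
\end{cor}

\begin{proof}
$\Gamma_T$ is also the output for the empty set of axioms and the ground clauses
$\K[T]\cup G$, and likewise for $T'$. So $\Gamma_T$ rules out $\K[T]\cup G$, and
hence the larger set $\K[T']\cup G$. By Corollary \ref{cor:weakest},
$\Gamma_{T'}$ is the weakest constraint which rules out the latter.
\end{proof}

\begin{rem}
Axioms on the parameters alone, as considered in \cite{PS19}, can be treated in
the same way. Let $\K_P$ consist of the non-ground clauses of each $\K_i$ which
contain a tied parameter of level $i$. Suppose that $\K_P$ uses only symbols of
$\Pi_0\cup\Sigma_P$. If $\M\models\K_P$, then in the last paragraph of the proof
of Lemma \ref{lem:table} we can keep \emph{all} parameters as in $\M$: the clauses
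of $\K_P$ hold as in $\M$, and the other non-ground clauses hold as in $\B$. So
Theorem \ref{thm:opt}(2) holds for every $\Gamma$, with the conclusion
$\T_0\cup\K_P\cup\Gamma\models\Gamma_T$.
\end{rem}

In the next two examples $\T_0$ is the theory of dense total orders without
endpoints.

\begin{exa}
Let $\K=\{\forall x\,(f(x)\le g(x))\}$, $G=\{g(a)<p\}$ and $\Sigma_P=\{f,p\}$. As
in \cite[Example 5.6]{S18}, we put the parameters at level $1$, without axioms,
and $g$ at level $2$. No parameter is tied. Condition $\Comp$ holds because a
partial $g$ can be extended by the values of $f$. Up to trivial clauses, Step 1
gives
\[
G^0=\{d\le e,\ e<p\},\qquad \Def=\{e\approx g(a),\ d\approx f(a)\}.
\]
Eliminating $e$ gives $d<p$. Hence the weakest constraint is
$\forall y\,(p\le f(y))$.
\end{exa}

\begin{exa}\label{ex:counter}
The restriction on $\Gamma$ in Theorem \ref{thm:opt}(2) cannot be dropped.
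Consider the single extension with $\Sigma=\{f,g\}$, $\Sigma_P=\{f\}$ and
\[
\K=\{\forall x,y\,(f(x)\approx x\vee g(y)\approx y)\},\qquad
G=\{g(a)\not\approx a\}.
\]
The clause is flat and linear, and each variable occurs below a symbol of
$\Sigma$. Condition $\Comp$ holds: extend $f$ and $g$ by the identity. So the
printed hypotheses of \cite[Theorem 5.4]{S18} are met. For
$T=\est(\K,G)=\{g(a)\}$ we get $\K[T]=\emptyset$, and $\Gamma_T$ is equivalent to
$\bot$.

Let $\Delta_m$ be the clause saying that $f$ has at most $m$ fixed points. It is
consistent with $\T_0\cup\K$, so it does not entail $\Gamma_T$. It does rule out
$G$: models of $\T_0$ are infinite, so $f$ moves some point, and then $\K$ forces
$g$ to be the identity.

In fact no weakest universal constraint exists here. Let
$\forall\bar z\,\varphi$, with $\varphi$ quantifier-free, be a constraint entailed
modulo $\T_0$ by every $\Delta_m$. Given $\bar q\in\mathbb Q^m$, let $f'$ fix the
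entries of $\bar q$ and add $1$ to all other rationals. Then
$(\mathbb Q,f')\models\Delta_m$, so $\varphi(\bar q)$ holds in $(\mathbb Q,f')$.
It also holds in $(\mathbb Q,\mathrm{id})$, where all terms in $\bar q$ have the
same values. Thus $(\mathbb Q,\mathrm{id})$ satisfies every such constraint. But
with $g(q)=q+1$ it is a model of $\K\cup G$.

The proof in \cite{S18} uses locality of
$\T_0\cup\Gamma\subseteq\T_0\cup\Gamma\cup\K$. For $\Gamma=\{\Delta_m\}$ the
symbol $f$ belongs to the base of this extension, so locality yields the
non-ground instance $\forall x\,(f(x)\approx x\vee g(a)\approx a)$, which Step 1
does not produce. To be sure of ground instances, that proof needs every variable
to occur below an extension symbol which does not appear in $\Gamma$. For flat and
linear clauses, this is the restriction in Theorem \ref{thm:opt}(2).
\end{exa}

\subsection{Case 2: Quantifier Elimination in a Model Completion}

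If Step 3 is carried out in a model completion, optimality can fail
\cite[Example 5.9]{S18}. Soundness is proved in \cite[Theorem 5.7]{S18} under the
assumption that each model of $\T_0\cup\K$ embeds into a model of $\T_0^*\cup\K$.
A footnote in \cite[Section 4]{PMS21} mentions the result without this assumption,
and indeed it is not needed.

\begin{thm}\label{thm:mc}
Let $\T_0^*$ be a $\Pi_0$-theory with quantifier elimination such that each model
of $\T_0$ embeds into a model of $\T_0^*$. If Step 3 is carried out modulo
$\T_0^*$, then $\Gamma_T$ is false in every model of $\T_0\cup\K\cup G$.
\end{thm}

\begin{proof}
Regard all constants outside $\Pi_0$ as variables. The universal closure of
$G^0\to\Gamma_1$ is a universal $\Pi_0$-sentence which holds in all models of
$\T_0^*$. It therefore holds in their substructures, and so in all models of
$\T_0$. This is \eqref{eq:imp}, the only property of Step 3 used in the proof of
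Theorem \ref{thm:sound}.
\end{proof}

\begin{exa}
Let $\T_0$ be the theory of total orders, $\T_0^*$ that of dense total orders
without endpoints, and
\[
\K=\{\forall x\,(x<s(x)),\ \ \forall x,y\,(x<y\wedge y<s(y)\to s(x)\le y)\}.
\]
The integers with the successor function satisfy $\T_0\cup\K$, whereas
$\T_0^*\cup\K$ has no model. So the embeddability assumption fails. Theorem
\ref{thm:mc} still applies. For $G=\{s(p)<q\}$ and $\Sigma_P=\{p,q\}$ it gives the
sound constraint $q\le p$.
\end{exa}

\section{Symbol Elimination and Interpolation}\label{sec:int}

Let $A$ and $B$ be finite sets of ground clauses which are jointly unsatisfiable
in a single extension $\T_0\cup\K$. Suppose that finite sets of terms $T_A$ and
$T_B$ are given such that $F_A=\K[T_A]\cup A$ and $F_B=\K[T_B]\cup B$ are jointly
unsatisfiable w.r.t.\ $\T_0$. Such sets exist if the extension is $W$-separable in
the sense of Totla and Wies \cite{TW13}. We obtain the following form of
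\cite[Theorem 6.19]{S18}.

\begin{cor}
Let $\T_0$ have quantifier elimination. Apply Steps 1--4 to $F_A$, with no axioms
and with all symbols of $F_B$ outside $\Pi_0$ as parameters. Put
$I=\exists\bar y\,\Gamma_2(\bar y)$. Then $\T_0\cup\K\cup A\models I$ and
$\T_0\cup\K\cup B\models\neg I$. Every symbol of $I$ outside $\Pi_0$ occurs in both
$F_A$ and $F_B$, and $I$ is ground if $\bar y$ is empty.
\end{cor}

\begin{proof}
Theorem \ref{thm:sound} gives $\T_0\cup F_A\models I$. Theorem \ref{thm:opt}(2)
with $\Gamma=F_B$ gives $\T_0\cup F_B\models\neg I$. Both claimed entailments
follow, since $\K$ entails its instances. By construction, the symbols of $I$
outside $\Pi_0$ are parameters which occur in $F_A$.
\end{proof}

\section{Conclusions, Summary of Results}\label{sec:concl}

The formula from which the method eliminates quantifiers describes a finite table
of function values which weakly satisfies the axioms. A model of $\K\cup G$
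provides such a table, which gives soundness. Under $\Comp$ every such table can
be completed in place, which gives optimality. The statements correspond as
follows.

\begin{center}
\begin{tabular}{|l|l|p{6.6cm}|}
\hline
In \cite{S18} & Here & Difference\\
\hline\hline
Theorem 5.1 & Theorem \ref{thm:sound} & includes chains\\
\hline
Theorem 5.3 & Corollary \ref{cor:mon} & now a special case of optimality\\
\hline
Theorems 5.4, 5.5 & Theorem \ref{thm:opt} &
$\Gamma$ need not be universal; the condition on tied parameters is explicit, and
cannot be dropped (Example \ref{ex:counter})\\
\hline
Theorem 5.7 & Theorem \ref{thm:mc} & no embeddability assumption on $\K$\\
\hline
\end{tabular}
\end{center}

The results of \cite{S18} on amalgamation are independent of the symbol
elimination theorem and have not been considered here. It would be interesting to
know for which axioms with tied parameters a weakest universal constraint exists.

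\end{document}
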